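\documentclass[aps,prx,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\usepackage{bm,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Proof of slower-than-diffusive relaxation in disordered SU(2)-symmetric Floquet and Heisenberg chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that infinite temperature relaxation is slower than diffusive in the bulk of the spin-1/2 Heisenberg chain with Gaussian exchange couplings, and in its SU(2)-symmetric Floquet version with a second-neighbor pulse of strength $g$. The time-averaged autocorrelation function of ${\bm S}_x\cdot{\bm S}_{x+1}$ is at least of order $t^{-1/2}(\ln t/\ln\ln t)^{1/4}$. The same holds for $S^z_x$ at any nonzero magnetization. The bound is uniform in the system size. It holds up to times of order $1/g$, and hence for all times in the undriven chain. When the density of the couplings diverges at zero as $|J|^{\alpha-1}$, with any $0<\alpha<1$, we obtain a power law $t^{-\beta}$ with $\beta=2\alpha/(3+\alpha)<1/2$. The proof uses neither localization nor thermalization. It controls the energy exchanged across a weak link by averaging over the overall scale of the couplings on one side.
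\end{abstract}

\maketitle

\section{Introduction}

Disorder can make transport in an interacting chain slower than diffusive. The usual explanation is that rare segments are many-body localized (MBL) and act as bottlenecks~\cite{Agarwal15}. This picture has been made rigorous for chains with sparse interactions~\cite{DHO} and for chains in strong random fields~\cite{DGHP,SS}, and recent work addresses the MBL phase itself~\cite{MBL26}. The proofs of slow transport in Refs.~\cite{DHO,DGHP} start from localized segments.

An SU(2) symmetry, however, is incompatible with conventional MBL~\cite{PV,PHA}. Random Heisenberg chains are nevertheless found to thermalize very slowly~\cite{ADM,Protopopov20}. Yang, Nicholls and Cheng~\cite{YNC} studied a Floquet Heisenberg chain with Gaussian couplings. From simulations of up to 20 spins they reported an extended nonergodic regime at strong disorder, with a spin autocorrelation function decaying roughly as $t^{-0.4}$. They asked whether the undriven chain is also subdiffusive. Weak exchange couplings offer a mechanism. They have been invoked for the disordered Hubbard chain~\cite{KPM} and for classical Heisenberg chains~\cite{McRoberts}. For couplings with ${\rm Prob}(|J|<\eps)\sim\eps^\alpha$, the phenomenological theory of Ref.~\cite{McRoberts} gives subdiffusion for $\alpha<1$, and logarithmically suppressed diffusion for $\alpha=1$, the class to which a Gaussian belongs.

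Weak links are known to limit operator spreading~\cite{NRH,Baldwin}, but a bound on their norm does not give subdiffusion for Gaussian couplings. Links of strength $\eps$ enclose blocks of length $r\sim1/\eps$, whose conserved charges fluctuate by $\sqrt r$. A current of size $\eps$ could erase such a fluctuation in a time $r^{3/2}$, which is faster than diffusion. One has to show that the current averages out, at times when the link can no longer be treated perturbatively.

In this work, we do this for the energy current in the model of Ref.~\cite{YNC}. We first show that the disorder-averaged correlator of an end spin cannot oscillate rapidly at late times. This reduces the time-averaged current from $\eps$ to about $\eps^{3/2}$, which is the diffusive value. We then split the current by frequency. The low-frequency part is small because operators spread sub-ballistically. The high-frequency part dephases when the couplings in a block are rescaled by a common factor, and such a rescaling is already present in the disorder average. Finally, we convert the slow block energies into lower bounds on bulk autocorrelation functions. Anomalous relaxation, so far inferred in this model from small systems, thus becomes a theorem for all system sizes and for the whole range $0<\alpha\le1$.

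\section{The model}

We consider a ring of $L\ge5$ spins 1/2, with
\begin{equation}
H=\sum_xJ_xh_x,\qquad h_x={\bm S}_x\cdot{\bm S}_{x+1},\qquad H'=\sum_x{\bm S}_x\cdot{\bm S}_{x+2},
\end{equation}
and the Floquet operator
\begin{equation}
U_F=e^{-2igH'}\,e^{-2i\sqrt{1-g^2}\,H},\qquad 0\le g\le1 .
\end{equation}
The couplings are independent, with density
\begin{equation}
p_\alpha(J)\propto|J|^{\alpha-1}e^{-J^2/2},\qquad0<\alpha\le1,
\end{equation}
and $\E$ is the disorder average. For $\alpha=1$ this is the model of Ref.~\cite{YNC}, with the period and second-neighbor coupling used there. Small $g$ means strong disorder, and $g=0$ is the undriven chain.

We work at infinite temperature and magnetization $m$ per site, $|m|<1/2$:
\begin{equation}
\langle A\rangle={\rm Tr}\,\rho A,\qquad\rho=\bigotimes_x\left(\tfrac12+2mS^z_x\right).
\end{equation}
At fixed time and $L\to\infty$, this is equivalent to a normalized trace over a sector with $S^z_{\rm tot}/L\to m$. We write $\delta A=A-\langle A\rangle$, $(A,B)=\langle A^\dagger B\rangle$ and $\|A\|_2^2=(A,A)$.

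Call an operator neutral if it commutes with $S^z_{\rm tot}$, and hence with $\rho$. The commutator with a neutral Hermitian operator is self-adjoint for $(\cdot,\cdot)$, and $[h_x,\cdot\,]$ has norm at most one. On neutral operators $\langle\cdot\rangle$ is a trace. The norms $\|A\|_p=\langle|A|^p\rangle^{1/p}$ of such operators are therefore invariant under neutral unitaries and obey H\"older's inequality.

We set $\cL=[H,\cdot\,]$ and $A(s)=e^{i\cL s}A$ for the undriven evolution, and $\cU A=U_F^\dagger AU_F$ for one period. The symbol $\lesssim$ hides constants that depend only on $\alpha$ and $m$. The letter $c$ denotes positive constants of the same kind.

\section{Autocorrelation functions}

Let $O_x$ be the spin $S^z_x$ or the bond operator $h_x$, the two observables studied in Ref.~\cite{YNC}. We define $C_O(n)=\E(\delta O_x,\cU^n\delta O_x)$, which does not depend on $x$, and its time average
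\begin{equation}
\overline C_O(t)=\frac1{t^2}\sum_{n,n'=0}^{t-1}C_O(n-n')=\E\|\cT\delta O_x\|_2^2,\qquad\cT=\frac1t\sum_{n=0}^{t-1}\cU^n .
\label{eq:Cbar}
\end{equation}

\begin{theorem}\label{th:main}
Let $O_x=h_x$, or let $O_x=S^z_x$ and $m\neq0$. There is $c>0$, depending only on $\alpha$ and $m$, such that for all $L\ge5$, all $g$, and all integers $t\ge3$ with $gt\le c$,
\begin{equation}
\overline C_O(t)\ge
\begin{cases}
c\,t^{-1/2}\left(\dfrac{\ln t}{\ln\ln t}\right)^{1/4}&(\alpha=1),\\[3mm]
c\,t^{-2\alpha/(3+\alpha)}&(\alpha<1).
\end{cases}
\label{eq:main}
\end{equation}
\end{theorem}

A diffusive law $|C_O(n)|\le K(1+|n|)^{-1/2}$ would give $\overline C_O(t)\le4Kt^{-1/2}$. Theorem~\ref{th:main} excludes such a law in the infinite undriven chain. In the driven chain it forces $K$ to diverge as $g\to0$.

For Gaussian couplings the logarithm becomes a power under one extra hypothesis. For $A\in\{S^z,S^+,S^-\}$ on the end site of an open undriven chain, let
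\begin{equation}
G_A(s)=\E(A,A(s)).
\end{equation}

\begin{theorem}\label{th:power}
Let $\alpha=1$. Suppose that on the semi-infinite chain $\int_0^s|G_A'(u)|\,du=O(s^{1/2-\kappa})$ for each $A$ and some $0<\kappa\le1/2$. Then in the limit $L\to\infty$, for the observables of Theorem~\ref{th:main} and $gt\le c$,
\begin{equation}
\overline C_O(t)\ge c\,t^{-\beta},\qquad\beta=\frac1{2+\kappa/23}<\frac12 .
\end{equation}
Here $c$ also depends on the constants in the hypothesis.
\end{theorem}

The hypothesis does not require the end spin to relax. It holds with $\kappa=1/2$ if $G_A$ is eventually monotone. We have not proved it, and Theorem~\ref{th:main} does not use it.

\section{Dynamics of an end spin}

\subsection{Light cone}

We need a locality estimate with no prefactor that grows in time. We obtain it by applying Combes--Thomas weights~\cite{CT} to the operator quantum walk of Ref.~\cite{Tran}.

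Let $\Omega_0$ be an interval in a ring or an open chain. Let $\Omega_k$ be the set of sites within distance $k$ of it, and let $b_k$ be the sum of $|J_x|$ over the bonds leaving $\Omega_k$. For $s>0$ put
\begin{equation}
\xi_k=\min\{1,1/(sb_k)\},\qquad F_n=\sum_{0\le k<n}\xi_k .
\end{equation}

\begin{lemma}\label{lem:cone}
Let $A$ be supported in $\Omega_0$, and let $A^{(n)}(u)$ be its evolution under the bonds inside $\Omega_n$. Then $\|A(u)-A^{(n)}(u)\|_2\lesssim e^{-F_n}\|A\|_2$ for $|u|\le s$.
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the orthogonal projection onto operators supported in $\Omega_k$, and let $P_k=\Pi_k-\Pi_{k-1}$, with $\Pi_{-1}=0$. Only the bonds leaving $\Omega_k$ can enlarge that support, and they do so by one step. Since $\cL$ is self-adjoint, it is block tridiagonal, and $\cB_k=P_{k+1}\cL P_k$ has norm at most $b_k$.

Put $F=\sum_kF_kP_k$. The anti-Hermitian part of $e^F\cL e^{-F}$ is $\sum_k\sinh\xi_k\,(\cB_k-\cB_k^\dagger)$. Its norm is at most $2\max_kb_k\sinh\xi_k\le3/s$. Hence
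\begin{equation}
\|e^FA(u)\|_2\le e^3\|A\|_2\qquad(|u|\le s).
\label{eq:CT}
\end{equation}

Next let $\chi=\sum_k\chi_kP_k$, where $\chi_k=\min\{1,F_n-F_k\}$ for $k<n$ and $\chi_k=0$ otherwise. Since $|\chi_{k+1}-\chi_k|\le\xi_k$, we have $\|[\chi,\cL]\|\le2/s$. Both $1-\chi$ and $[\chi,\cL]$ vanish on the blocks with $F_k\le F_n-2$. By Eq.~(\ref{eq:CT}),
\begin{equation}
\|(1-\chi)A(u)\|_2+s\|[\chi,\cL]A(u)\|_2\lesssim e^{-F_n}\|A\|_2 .
\end{equation}
The operator $\chi A(u)$ is supported in $\Omega_{n-1}$, so only the bonds inside $\Omega_n$ act on it. It therefore obeys the equation of motion of $A^{(n)}$, with the source $i[\chi,\cL]A(u)$. Duhamel's formula completes the proof.
\end{proof}

Let $s\ge3$. If $\Omega_0$ is an end site, each $b_k$ is a single $|J|$. Integrating against $p_\alpha$ gives $\E\xi_k\gtrsim1/R(s)$, where
\begin{equation}
R(s)=s/\ln s\quad(\alpha=1),\qquad R(s)=s^\alpha\quad(\alpha<1).
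\end{equation}
The $\xi_k$ are independent, and $e^{-2\xi}\le1-\xi/2$ on $[0,1]$. Thus
\begin{equation}
\E e^{-2F_n}\le e^{-cn/R(s)} .
\label{eq:avcone}
\end{equation}
For an interval in the bulk we only need this with $R(s)$ replaced by $s$. That version holds because $b_k\le1$ with probability bounded below.

\subsection{Disorder-averaged correlator}

The next estimate uses a dilation of the random variables, in the spirit of Wegner estimates~\cite{Wegner,Klopp}.

\begin{lemma}\label{lem:smooth}
For an open chain of any length,
\begin{equation}
|G_A'(s)|\lesssim\phi(s):=
\begin{cases}
[(3+|s|)\ln(3+|s|)]^{-1/2}&(\alpha=1),\\
(3+|s|)^{\alpha/2-1}&(\alpha<1).
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $|G_A'|\le\E\|\cL A\|_2\lesssim1$ and $G_A(-s)=G_A(s)^*$, so we may take $s\ge3$. The random variable $\Gamma=(A,A(s))$ depends on $s$ and the couplings only through the products $sJ_x$. Integration by parts against $p_\alpha$ gives
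\begin{equation}
sG_A'(s)=\E\sum_xJ_x\frac{\partial\Gamma}{\partial J_x}=\E\Big[\Gamma\sum_x(J_x^2-\alpha)\Big].
\end{equation}
Divide the bonds, starting from the end site, into groups $k=0,1,\dots$ of length $\ell=\lceil R(s)\rceil$. Let $\Xi_k$ be the sum of $J_x^2-\alpha$ over group $k$. It has mean zero and variance at most $2\ell$. It is also independent of $\Gamma_k=(A,A^{(k\ell)}(s))$. By Lemma~\ref{lem:cone} and Eq.~(\ref{eq:avcone}),
\begin{equation}
|\E\,\Gamma\Xi_k|=|\E\,(\Gamma-\Gamma_k)\Xi_k|\lesssim e^{-ck}\sqrt\ell .
\end{equation}
Summing over $k$ gives $|G_A'(s)|\lesssim\sqrt{R(s)}/s$.
\end{proof}

\section{Energy transfer across weak links}
\label{sec:links}

Let $\eps$ be small, $\Lambda=\ln(1/\eps)$ and $r=\lceil\eps^{-\alpha}\rceil$. We fix the couplings on two bonds to arbitrary values of modulus at most $\eps$. These bonds cut the ring into a block with between $r$ and $3r$ bonds, and an outer chain with at least $r$ bonds. In this section $\E$ averages over all the other couplings.

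Let $Q$ be the sum of $J_xh_x$ inside the block. Write $H=H_0+\eps V$, where $\eps V$ consists of the two weak links, so that $\|V\|_\infty\le3/2$. The maps $D=[Q,\cdot\,]$ and $\cL_0=[H_0,\cdot\,]$ commute. The block energy obeys
\begin{equation}
\frac{dQ(s)}{ds}=\eps\,j(s),\qquad j=-iDV .
\end{equation}
We introduce a parameter $M$, with $M=1$ for $\alpha<1$ and $\Lambda\le M\le\eps^{-1/22}$ for $\alpha=1$, and set
\begin{equation}
\tau=\frac{M^3}{\eps},\qquad\cA=\frac1\tau\int_0^\tau e^{i\cL s}ds,\qquad\gamma=\eps\,\E\|\cA j\|_1 .
\end{equation}
Our aim is to bound the time-averaged current $\gamma$.

\subsection{Golden-rule estimate}

As in Refs.~\cite{KV,DHO}, we write the current as a time derivative plus a remainder. The operator $Z_\eta=(\eta+i\cL_0)^{-1}j$ is neutral and Hermitian, and
\begin{equation}
j=\eta Z_\eta+i\cL Z_\eta-i\eps[V,Z_\eta].
\label{eq:corr}
\end{equation}
For any function $\psi$, the same identity holds with $\psi(D)j$ and $\psi(D)Z_\eta$ in place of $j$ and $Z_\eta$. Taking $\eta=\eps$ and integrating in time, we find
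\begin{equation}
\Big\|\int_0^se^{i\cL u}\psi(D)j\,du\Big\|_2\lesssim(1+\eps s)\,\|\psi(D)Z_\eps\|_2 .
\label{eq:apriori}
\end{equation}

Now $V$ is a sum of six terms $A\otimes B$ with bounded coefficients. Here $A$ and $B$ belong to $\{S^z,S^\pm\}$ and sit on end sites of the block and of the outer chain. Under $H_0$ the autocorrelation of each term factorizes, and the two factors depend on independent couplings. The contribution of one term to $\eta\,\E\|Z_\eta\|_2^2$ is therefore
\begin{equation}
-\frac12\int e^{-\eta|s|}G_A''G_B\,ds=\frac12\int e^{-\eta|s|}G_A'\left[G_B'-\eta\,{\rm sgn}(s)\,G_B\right]ds ,
\label{eq:golden}
\end{equation}
where the integrals run over the real line. Lemma~\ref{lem:smooth} and the triangle inequality over the six terms give, for $\eps\le\eta\le1$,
\begin{equation}
\eta\,\E\|Z_\eta\|_2^2\lesssim
\begin{cases}\Lambda&(\alpha=1),\\1&(\alpha<1).\end{cases}
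\label{eq:Z}
\end{equation}
Equations~(\ref{eq:apriori}) and (\ref{eq:Z}) have two consequences. First,
\begin{equation}
q:=\sup_{0\le s\le\tau}\|Q(s)-Q\|_2\qquad\text{obeys}\qquad\E q\lesssim M^3\sqrt{\Lambda\eps}\lesssim1 .
\label{eq:q}
\end{equation}
Second,
\begin{equation}
\gamma\lesssim\eps^{3/2}\qquad(\alpha<1).
\label{eq:gsing}
\end{equation}
For Gaussian couplings we need $\gamma\ll\eps^{3/2}$. In the next two subsections we take $\alpha=1$ and split the current at the frequency
\begin{equation}
\omega_0=M^{10}\sqrt\eps .
\end{equation}

\subsection{Low frequencies}

Let $\sigma=\eps\,\E\|e^{-D^2/\omega_0^2}Z_\eps\|_2^2$. By Eq.~(\ref{eq:apriori}),
\begin{equation}
\E\|\cA e^{-D^2/\omega_0^2}j\|_1\lesssim\sqrt{\eps\sigma}.
\label{eq:low}
\end{equation}
In Eq.~(\ref{eq:golden}), the filter replaces $G_A$ by its convolution $\widetilde G_A$ with a centered Gaussian of variance $4/\omega_0^2$. The spectral theorem gives $|\widetilde G_A'|\le\sup_\nu|\nu|e^{-2\nu^2/\omega_0^2}\le\omega_0$. Hence
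\begin{equation}
\sigma\lesssim\omega_0+\max_{A,B}\int e^{-\eps|s|}\,|\widetilde G_A'|\,|G_B'|\,ds .
\label{eq:sigma}
\end{equation}

Take $M=\Lambda^4$, and split the integral at $s_1=1/(\Lambda\omega_0^2)=\Lambda^{-81}/\eps$. The region $|s|<s_1$ contributes at most a constant times
\begin{equation}
\omega_0\int_0^{s_1}\phi(s)\,ds\lesssim\omega_0\sqrt{s_1/\Lambda}=1/\Lambda .
\end{equation}
For $|s|\ge s_1$, Chebyshev's inequality for the Gaussian kernel gives $|\widetilde G_A'(s)|\lesssim\phi(s/2)+(\omega_0s)^{-2}\lesssim\phi(s)$. Therefore
\begin{equation}
\sigma\lesssim\frac1\Lambda+\int_{s_1}^\infty\frac{e^{-\eps s}}{s\ln s}\,ds\lesssim\frac{\ln\Lambda}{\Lambda}\qquad(M=\Lambda^4).
\label{eq:sigmalog}
\end{equation}

\subsection{High frequencies}

We now follow the current to the time $\tau\gg1/\eps$, where an expansion in $\eps V$ is no longer controlled. The function $f(v)=e^{-v^2/4}-e^{-v^2}$ selects one band of frequencies.

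\begin{lemma}\label{lem:high}
For every $\omega\ge\omega_0$, the quantity $\Phi(J)=\|\cA f(D/\omega)j\|_1$ obeys $\E\Phi\lesssim\sqrt{\Lambda\eps/M}$.
\end{lemma}

\begin{proof}
\emph{Truncation.} Set $\eta=M\eps$, $Z=Z_\eta$ and $y=\eta\|Z\|_2$. By Eq.~(\ref{eq:Z}), $\E y^2\lesssim\Lambda M\eps$, so errors of size $y/M$ are acceptable. Let $Y$ be obtained from $\eta Z$ by setting to zero all eigenvalues of modulus above $My$. Then $\|\eta Z-Y\|_1\le y/M$.

The map $f(D/\omega)$ is an integral of conjugations by $e^{iQu}$, against a kernel whose $L^1$ norm is at most 2. It is thus bounded in every $p$-norm. So $X=f(D/\omega)Y$ obeys
\begin{equation}
\|X\|_2\lesssim y,\qquad\|X\|_\infty\lesssim My,\qquad\|\eta f(D/\omega)Z-X\|_1\lesssim y/M .
\label{eq:X}
\end{equation}

\emph{Rescaling.} For $0\le\lambda\le\eps/\omega$, let $J^\lambda$ be the sample in which the couplings inside the block are multiplied by $1+\lambda$. Its Hamiltonian is $H+\lambda Q$. Denote its Liouvillian and time average by $\cL_\lambda$ and $\cA_\lambda$. The symbols $Q$, $D$, $j$, $Z$ and $X$ keep their values at $\lambda=0$.

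The filtered current of $J^\lambda$ is $-i\omega f_1((1+\lambda)D/\omega)V$, with $f_1(v)=vf(v)$. Since $vf_1'(v)$ is bounded, it differs from $f(D/\omega)j$ by $O(\lambda\omega)=O(\eps)$ in the 2-norm. With $\widehat Z=f(D/\omega)Z$, Eq.~(\ref{eq:corr}) becomes
\begin{equation}
f(D/\omega)j=\eta\widehat Z+i\cL_\lambda\widehat Z-i\eps[V,\widehat Z]-i\lambda D\widehat Z .
\end{equation}
After applying $\cA_\lambda$, the last three terms have 2-norm $\lesssim(\tau^{-1}+\eps+\lambda\omega)\|Z\|_2\lesssim y/M$. With Eq.~(\ref{eq:X}), this gives
\begin{equation}
\Phi(J^\lambda)\lesssim\|\cA_\lambda X\|_2+y/M+\eps .
\label{eq:Phi}
\end{equation}

\emph{Dephasing.} The unitary $W(s)=e^{iHs}e^{i\lambda Qs}$ solves $W'=i[H+\lambda Q(s)]W$. By Duhamel's formula, $\|e^{i(H+\lambda Q)s}-W(s)\|_2\le\lambda\tau q$ for $0\le s\le\tau$. Hence
\begin{equation}
\|e^{i\cL_\lambda s}X-e^{i\cL s}e^{i\lambda Ds}X\|_2\le2\lambda\tau q\|X\|_\infty\lesssim yM^4q/\omega .
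\end{equation}
Let ${\rm Av}$ denote the uniform average over $\lambda\in[0,\eps/\omega]$. For real $\nu$ we have $|{\rm Av}\,e^{i\lambda\nu s}|\le\min\{1,2\omega/(\eps s|\nu|)\}$, and also $|f(v)|\lesssim\min\{1,|v|\}$. It follows that $\|{\rm Av}\,e^{i\lambda Ds}X\|_2\lesssim y\min\{1,1/(\eps s)\}$. Since $e^{i\cL s}$ is an isometry that does not depend on $\lambda$,
\begin{equation}
|{\rm Av}\,(X,e^{i\cL_\lambda s}X)|\lesssim y^2\left[\min\{1,1/(\eps s)\}+M^4q/\omega\right].
\end{equation}
Now $\|\cA_\lambda X\|_2^2=(2/\tau)\int_0^\tau(1-s/\tau)\,{\rm Re}(X,e^{i\cL_\lambda s}X)\,ds$, so
\begin{equation}
{\rm Av}\,\|\cA_\lambda X\|_2^2\lesssim y^2\left[\frac{1+\ln M}{M^3}+\frac{M^4q}{\omega}\right].
\end{equation}
By Eq.~(\ref{eq:q}), $\E q\lesssim M^4\sqrt\eps$. As $\omega\ge M^{10}\sqrt\eps$, the bracket has mean $O(M^{-2})$. The Cauchy--Schwarz inequality and Eq.~(\ref{eq:Phi}) then give
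\begin{equation}
{\rm Av}\,\E\,\Phi(J^\lambda)\lesssim(\E y^2)^{1/2}/M+\eps\lesssim\sqrt{\Lambda\eps/M}.
\label{eq:tilted}
\end{equation}

\emph{Return to the original ensemble.} Let the block have $n\lesssim1/\eps$ bonds, and let $\Sigma$ be the sum of their $J_x^2$. The ratio of the probability density of $J$ to that of $J^\lambda$ is
\begin{equation}
(1+\lambda)^ne^{-\frac\Sigma2[1-(1+\lambda)^{-2}]}\le e^{n\lambda-\Sigma(\lambda-3\lambda^2/2)} .
\end{equation}
On the event $\Sigma\ge n-M/\sqrt\eps$, the last exponent is at most $3n\lambda^2/2+\lambda M/\sqrt\eps$. This is bounded, because $\lambda\le M^{-10}\sqrt\eps$. Equation~(\ref{eq:tilted}) thus controls the contribution of this event to $\E\Phi$.

The complementary event has probability $O(M^{-2})$ by Chebyshev's inequality. Moreover $\E\Phi^2\lesssim\Lambda\eps$ by Eqs.~(\ref{eq:apriori}) and (\ref{eq:Z}). That event therefore contributes $O(\sqrt{\Lambda\eps}/M)$.
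\end{proof}

To combine the bands, put $\omega_k=2^k\omega_0$, and let $N\lesssim\Lambda$ be the first index with $\omega_N\ge1/\eps$. Then
\begin{equation}
j=e^{-D^2/\omega_0^2}j+\sum_{k=0}^{N-1}f(D/\omega_k)j+\big(1-e^{-D^2/\omega_N^2}\big)j .
\end{equation}
The last term has 2-norm at most $\eps\|Dj\|_2$. Its mean is $O(\eps)$, since $Dj$ involves a bounded number of bonds. Equation~(\ref{eq:low}) and Lemma~\ref{lem:high} give
\begin{equation}
\gamma\lesssim\eps^{3/2}\left(\sqrt\sigma+\Lambda^{3/2}M^{-1/2}\right).
\label{eq:gamma}
\end{equation}
With $M=\Lambda^4$ and Eq.~(\ref{eq:sigmalog}), we arrive at
\begin{equation}
\gamma\lesssim\eps^{3/2}\left(\frac{\ln\Lambda}{\Lambda}\right)^{1/2}\qquad(\alpha=1).
\label{eq:ggauss}
\end{equation}

\subsection{Effect of the drive}

We return to general $\alpha$.

\begin{lemma}\label{lem:drive}
$\E\max_{0\le n<t}\|\cU^nQ-Q\|_1\lesssim1+t\gamma+gt\sqrt r$.
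\end{lemma}

\begin{proof}
Let $\widetilde Q=\cA Q$ and $\Delta=\widetilde Q-Q$. Then $i[H,\widetilde Q]=\eps\cA j$ and $\|\Delta\|_2\le q$. Summing the change of $\widetilde Q$ over the pulses gives
\begin{equation}
\|\cU^nQ-Q\|_1\le2q+2n\eps\|\cA j\|_1+2gn\left(\|[H',Q]\|_2+\|[H',\Delta]\|_1\right).
\end{equation}
The operators $[H',h_x]$ are bounded and local, and have zero mean. Distant ones are orthogonal in the product state, so
\begin{equation}
\|[H',Q]\|_2^2\lesssim\sum_{x\in{\rm block}}J_x^2 .
\label{eq:kick}
\end{equation}
By Eq.~(\ref{eq:q}), it only remains to show that $\E\|[H',\Delta]\|_1\lesssim\sqrt r$.

We have $\Delta=\eps\int_0^\tau(1-s/\tau)j(s)\,ds$, and $j$ consists of one three-site operator at each weak link. Consider first the terms of $H'$ within distance $d=\tau\Lambda^2$ of these two operators. Their sum, with its mean subtracted, has 2-norm $O(\sqrt d)$. By H\"older's inequality they contribute $O(\sqrt d\,\E q)=O(M^{9/2}\Lambda^{3/2})$. This is $O(\sqrt r)$ for the allowed values of $M$.

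For each of the other terms, apply Lemma~\ref{lem:cone} with $s=\tau$ to the two parts of $j$, taking the largest $\Omega_n$ that misses the term. The bulk version of Eq.~(\ref{eq:avcone}) bounds their total contribution by a constant times $\eps\tau\sum_{n\ge d-1}e^{-cn/\tau}\lesssim\eps\tau^2e^{-c\Lambda^2}\lesssim1$.
\end{proof}

\section{Slow blocks and local observables}

We now prove the theorems by a finite-time version of Mazur's argument~\cite{Mazur}. From here on, $\gamma$ stands for an upper bound from Sec.~\ref{sec:links}. These bounds are uniform in the positions and values of the two weak links. We claim that for all sufficiently small $\eps$,
\begin{equation}
\overline C_O(t)\gtrsim1/r\qquad\text{whenever}\qquad t\gamma\le c\sqrt r\quad\text{and}\quad gt\le c .
\label{eq:claim}
\end{equation}

\emph{Overlaps.} Write $\delta h_x=m(\delta S^z_x+\delta S^z_{x+1})+e_x$. The operator $e_x$ vanishes when either of its two spins is averaged in $\rho$. All the $\delta S^z_x$ and $e_x$ are thus mutually orthogonal. If the bonds $x-1$, $x$ and $x+1$ lie in the block, the overlap $w_x=(\delta O_x,\delta Q)$ is
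\begin{equation}
w_x=\begin{cases}
m(\tfrac14-m^2)(J_{x-1}+J_x)&(O_x=S^z_x),\\
m^2(\tfrac14-m^2)(J_{x-1}+2J_x+J_{x+1})+\|e_x\|_2^2\,J_x&(O_x=h_x).
\end{cases}
\label{eq:w}
\end{equation}
Under the assumptions of Theorem~\ref{th:main}, this is a nonzero linear combination of the couplings.

\emph{Existence of a slow block.} Suppose that $L\ge8r$. Call a pair of bonds $a\in[1,r]$ and $b\in[2r+2,3r+1]$ weak if $|J_a|,|J_b|\le\eps$. The probability that $|J|\le\eps$ is of order $1/r$. So a weak pair exists with probability at least some $p_0>0$, and the expected number of weak pairs is bounded.

Conditioned on a given pair being weak, the other couplings keep their original law, and Lemma~\ref{lem:drive} applies to the block between $a$ and $b$. Call that block slow if
\begin{equation}
\max_{0\le n<t}\|\cU^nQ-Q\|_1\le\theta\sqrt r ,
\label{eq:slow}
\end{equation}
where $\theta$ is a small constant fixed below. By Markov's inequality and a union bound, the probability that some weak pair encloses a block that is not slow is
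\begin{equation}
\lesssim\theta^{-1}\left(r^{-1/2}+t\gamma r^{-1/2}+gt\right).
\end{equation}
This is below $p_0/4$ if $\eps$ and the constant $c$ in Eq.~(\ref{eq:claim}) are small enough.

Let $I=[r+2,2r]$, and define $w_x$ for $x\in I$ by Eq.~(\ref{eq:w}). By the law of large numbers,
\begin{equation}
\sum_{x=1}^{3r+1}J_x^2\lesssim r,\qquad|w|^2:=\sum_{x\in I}w_x^2\gtrsim r
\label{eq:lln}
\end{equation}
with probability tending to one as $r\to\infty$. Hence, with probability at least $p_0/2$, there is a slow block and Eq.~(\ref{eq:lln}) holds.

\emph{Lower bound.} Consider such a sample. The terms of $\delta Q$ on even bonds are commuting, independent and centered, and so are those on odd bonds. Hence $\|\delta Q\|_4\lesssim\sqrt r$. The interpolation inequality $\|A\|_2\le\|A\|_1^{1/3}\|A\|_4^{2/3}$ and Eq.~(\ref{eq:slow}) give
\begin{equation}
\|\cU^{-n}Q-Q\|_2=\|\cU^nQ-Q\|_2\lesssim\theta^{1/3}\sqrt r\qquad(0\le n<t).
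\end{equation}
The operator $O_w=\sum_{x\in I}w_x\delta O_x$ satisfies $(\delta Q,O_w)=|w|^2$ and $\|O_w\|_2\lesssim|w|$. Therefore
\begin{equation}
|(\delta Q,\cT O_w)|\ge|w|^2-O(\theta^{1/3}\sqrt r\,|w|)\ge\tfrac12|w|^2 ,
\end{equation}
where the last step fixes $\theta$. On the other hand, the Cauchy--Schwarz inequality gives
\begin{equation}
|(\delta Q,\cT O_w)|\lesssim\sqrt r\,|w|\Big(\sum_{x\in I}\|\cT\delta O_x\|_2^2\Big)^{1/2}.
\end{equation}
Thus $\sum_{x\in I}\|\cT\delta O_x\|_2^2\gtrsim1$ with probability at least $p_0/2$. By Eq.~(\ref{eq:Cbar}), the mean of this nonnegative sum is $|I|\,\overline C_O(t)$. This proves Eq.~(\ref{eq:claim}) for $L\ge8r$.

If $L<8r$, take $Q=H$ and let $I$ be the whole ring. The analog of Eq.~(\ref{eq:lln}), with $L$ in place of $r$, holds with probability bounded below uniformly in $L$. On that event Eq.~(\ref{eq:kick}) gives $\|\cU^nH-H\|_2\lesssim gt\sqrt L$. The same argument yields $\overline C_O(t)\gtrsim1/L\gtrsim1/r$, which completes the proof of Eq.~(\ref{eq:claim}).

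\begin{proof}[Proof of Theorem~\ref{th:main}]
For $\alpha<1$, Eq.~(\ref{eq:gsing}) shows that Eq.~(\ref{eq:claim}) applies when $t\le c\,\eps^{-(3+\alpha)/2}$. Take $\eps$ to be a small constant times $t^{-2/(3+\alpha)}$.

For $\alpha=1$, Eq.~(\ref{eq:ggauss}) shows that it applies when $t\le c\,\eps^{-2}(\Lambda/\ln\Lambda)^{1/2}$. Take $\eps$ to be a small constant times $t^{-1/2}(\ln t/\ln\ln t)^{1/4}$. In both cases $1/r\gtrsim\eps^\alpha$ gives Eq.~(\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:power}]
Take $M=\eps^{-\kappa/11}$ and let $L\to\infty$ at fixed $\eps$. For the outer chain, $G_B'(s)=i\,\E(\cL B,B(s))$ is bounded and converges to its semi-infinite limit by Lemma~\ref{lem:cone}. By dominated convergence and the hypothesis, $\int e^{-\eps|s|}|G_B'|\,ds=O(\eps^{\kappa-1/2})$ for large $L$.

Since $|\widetilde G_A'|\le\omega_0$, Eq.~(\ref{eq:sigma}) gives $\sigma=O(M^{10}\eps^\kappa)=O(1/M)$. Equation~(\ref{eq:gamma}) then gives $\gamma=O(\Lambda^{3/2}\eps^{3/2+\kappa/22})=O(\eps^{3/2+\kappa/23})$. Hence Eq.~(\ref{eq:claim}) applies when $t\le c\,\eps^{-2-\kappa/23}$, and we take $\eps$ to be a small constant times $t^{-\beta}$.
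\end{proof}

\section{Summary and outlook}

We have shown that Gaussian exchange disorder alone makes the bulk relaxation of a Heisenberg chain slower than diffusive. For the undriven chain the result holds at all times. This answers the question raised in Ref.~\cite{YNC} for the bond operator, and for the spin at nonzero magnetization. For the Floquet chain it establishes an anomalous regime that survives the thermodynamic limit and whose duration diverges as $g\to0$. The slow blocks occupy a finite fraction of the chain, so the effect is not due to rare samples.

Several questions remain open. First, for Gaussian couplings our unconditional gain over diffusion is logarithmic. An exponent $\beta<1/2$ is proved only for $\alpha<1$, or under the hypothesis of Theorem~\ref{th:power}. We do not derive the fitted value $0.4$, and our constants are too crude for a comparison with data at $L=20$. The bounds are also one-sided, and do not show that the correlations decay.

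Second, at $m=0$ the spin has no overlap with the block energy, and the theorems cover only the bond operator. Spin can cross a weak link at zero frequency, where rescaling the couplings causes no dephasing. That case needs another idea.

Finally, we have no control of the driven chain at times much longer than $1/g$. The second-neighbor pulse bridges every link weaker than $g$, so we expect ordinary diffusion to return eventually at any fixed $g>0$. Proving this, and locating the crossover, would complete the picture.

\end{document}
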